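\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}

\begin{document}

\title[Simultaneous normal forms by a single path argument]{Simultaneous normal forms of vector fields and singular geometric structures by a single path argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Ratiu and Zung on the simultaneous normalization of a vector field $X$ and an invariant singular volume, Nambu, symplectic or contact structure. All cases follow from one lemma, based on the non-resonant part of a weighted Euler vector field. The normalization can be chosen analytic exactly when $X$ alone has an analytic normalization, and we include an elementary proof of Zung's theorem that this holds for analytically or rationally integrable $X$. An example shows that the original claim for Darboux first integrals with irrational exponents is false.
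\end{abstract}

\subjclass{58K50}
\keywords{normalization, singular geometric structure, Euler vector field}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

By the theorem of Poincar\'e and Dulac, a vector field $X$ which vanishes at a point $O$ can be freed of its non-resonant terms by a formal change of coordinates. Birkhoff's theory adds that this change can be made canonical when $X$ is Hamiltonian. Jiang, Ratiu and Zung \cite{JRZ} extended the latter result to vector fields preserving a singular structure $\cG$. They obtain a \emph{simultaneous normalization}: coordinates in which $X$ is in normal form and $\cG$ has its canonical expression. Their structures, over $\KK=\RR$ or $\CC$, have the following canonical expressions.

\begin{itemize}
\item[(a)] Folded volume forms: $x_1\,dx_1\wedge\dots\wedge dx_n$, with $n\ge2$.
\item[(b)] Singular Nambu structures of top order: $x_1\,\p_{x_1}\wedge\dots\wedge\p_{x_n}$, with $n\geq 2$.
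\item[(c)] Multi-folded symplectic forms:
\[\textstyle\sum_{i=1}^m x_i\,dx_i\wedge dx_{m+i}+\sum_{j=1}^{n-m}dy_j\wedge dy_{j+n-m}.\]
\item[(d)] Log-symplectic forms:
\[\textstyle\sum_{i=1}^k x_i^{-1}dx_i\wedge dy_i+\sum_{j=1}^{n-k}dz_j\wedge dz_{j+n-k}.\]
\item[(e)] Non-vanishing singular contact forms:
\[\textstyle\pm\theta\,d\theta+(1+r)\bigl(dz+\frac12\sum_{j=2}^n(p_j\,dq_j-q_j\,dp_j)\bigr).\]
Over $\CC$, Martinet's expression \eqref{eq:Martinet} may be used instead.
\item[(f)] Transversal singular contact forms: $\pm\theta\,d\theta+\gamma$.
\item[(g)] Tangential singular contact forms: $d(\theta^m-f(x)\theta)+\gamma$, with $m\ge3$, $f(O)=0$ and $df(O)\ne0$.
\end{itemize}
In (f) and (g), $\gamma$ is a 1-form in $x_1,\dots,x_{2n}$ with $\gamma(O)=0$ and $d\gamma=\sum dx_i\wedge dx_{n+i}$. Its \emph{Liouville field} $V$ is defined by $\iota_Vd\gamma=\gamma$. In these two cases we call a simultaneous normalization \emph{complete} if it also puts $V$ in normal form.
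\medskip

The proof in \cite{JRZ} first shows that the torus action associated with $X$ preserves $\cG$, by an induction on degrees and a lemma of Walcher \cite{Walcher}. The structures are then treated by different methods: several equivariant Moser arguments, Poincar\'e's linearization theorem, an equivariant Poisson splitting theorem, and a step-by-step Birkhoff normalization. Convergence is quoted from Zung \cite{Z02,Z05,Z25}, whose proof uses \L ojasiewicz inequalities and an extension lemma obtained by resolution of singularities.

Our proof replaces all this by three observations.

$\bullet$ On each jet space, the generators of the torus act as polynomials in $\cL_X$. This gives the conservation law.

$\bullet$ If a weighted Euler field rescales $\cG$, then its non-resonant part preserves $\cG$ and generates the normalizing map. No homological equation has to be solved for this map, and each structure only requires a choice of weights.

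$\bullet$ If $X$ is integrable, the generators of the torus are given by periods along an open set of lines through $O$. Hence they converge.
\medskip

These observations build on earlier ideas. The first is Chevalley's notion of replica; see \cite{Walcher,Kruff} for related results on invariant ideals. Linearization by means of a commuting Euler-like field goes back to Guillemin and Sternberg \cite{GS}, with weighted versions in \cite{AGR,Qiu}. The closest precedents for the second observation are \cite[\S4.1]{JRZ}, where a weighted Euler field is averaged in case (c), and Meinrenken \cite{Mein}, who derives equivariant normal forms by such averaging. Our path is the rescaling path of \cite{BLM,Mein}. For the third observation we keep Zung's idea of following loops on the level sets of the first integrals, and finish with a classical argument of Hartogs type (see, e.g., \cite{AM}).
\medskip

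Section \ref{sec:prelim} contains the general arguments. Sections \ref{sec:volume}, \ref{sec:symplectic} and \ref{sec:contact} apply them to volume, symplectic and contact structures, and together prove the following theorem. The coordinates obtained are real when the data are real.

\begin{theorem}\label{thm:main}
Let $\cG$ be a tensor field of one of the types {\rm(a)--(g)}, and let $X$ be a vector field with $X(O)=0$ and $\cL_X\cG=0$.

{\rm(i)} If $X$ and $\cG$ are formal, they have a formal simultaneous normalization, which is complete in cases {\rm(f)} and {\rm(g)}.

{\rm(ii)} If $X$ and $\cG$ are analytic, they have an analytic simultaneous normalization if and only if $X$ has an analytic normalization. This holds whenever $X$ is analytically or rationally integrable. In cases {\rm(f)} and {\rm(g)}, the normalization can be chosen complete if $V$ has an analytic normalization too.
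\end{theorem}

This is \cite[Theorem 1.2]{JRZ} with its analytic part in sharp form. As in \cite[\S5]{JRZ}, $X$ preserves the contact form itself in cases (e)--(g). The statement departs from a literal reading of \cite{JRZ} at three points, each forced by a counterexample.

First, Darboux integrability is covered when the exponents are rational, but with irrational exponents it does not imply convergence (Example \ref{ex:Darboux}). Zung has withdrawn the argument on which that claim rested \cite[\S2]{Z25}. Second, integrability of $X$ does not make the normalization of $V$ converge (Example \ref{ex:Liouville}). Third, over $\RR$ Martinet's expression has to be replaced by the equivalent expression (e) (Remark \ref{rem:real}).

No result of \cite{JRZ} or \cite{Z02,Z05,Z25} is assumed below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semisimple parts and torus actions}\label{sub:torus}

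Let $X$ be a formal vector field with $X(O)=0$. The Poincar\'e--Dulac theorem gives complex formal coordinates $u$ in which
\[
S=\sum_j\lambda_ju_j\p_{u_j}
\]
commutes with $X$ and $X-S$ has nilpotent linear part. By a \emph{jet space} we mean the space of formal tensor fields of a given type modulo a power of the maximal ideal $\mathfrak m$, or a finite direct sum of such spaces. On a jet space, $\cL_S$ is diagonal in the basis of monomials and commutes with the nilpotent operator $\cL_{X-S}$. So $\cL_S$ is the semisimple part of $\cL_X$. In particular $S$ is intrinsic, it is real if $X$ is real, and
\begin{equation}\label{eq:eigen}
\cL_X\cG=c\,\cG\quad\Longrightarrow\quad\cL_S\cG=c\,\cG
\end{equation}
for any formal tensor field $\cG$ and any constant $c$.

We call $S$ the \emph{semisimple part} of $X$. The field $X$ is in normal form exactly when $S$ is linear. We say that $S$ is \emph{diagonalizable} if the complex coordinates $u$ can be chosen in the category under consideration. This is automatic in the formal category, and holds in the analytic category if $X$ has an analytic normalization, real or complex.

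The \emph{$\mu$-component} of a tensor field is the sum of those of its monomials in $u$ on which $\cL_S$ has eigenvalue $\mu$. It is given by a spectral projection on each jet space, so it does not depend on $u$. It is also a subseries, so it converges when the tensor field and $u$ are analytic.

Let $\rho_1,\dots,\rho_\tau$ be a $\mathbb Z$-basis of the group generated by the $\lambda_j$. Write $\lambda_j=\sum_km_{kj}\rho_k$ with $m_{kj}\in\mathbb Z$, and put $Z_k=\sum_jm_{kj}u_j\p_{u_j}$. Then $S=\sum\rho_kZ_k$, and the fields $\ii Z_k$ generate the \emph{associated torus action} of $X$. The eigenvalue of $\cL_S$ on a monomial determines that of $\cL_{Z_k}$. By interpolation,
\begin{equation}\label{eq:poly}
\text{on each jet space, $\cL_S$ and the $\cL_{Z_k}$ are polynomials in $\cL_X$.}
\end{equation}

\begin{remark}\label{rem:restrict}
If $X$ is tangent to a submanifold through $O$, then so is $S$ by \eqref{eq:poly}, and $S$ restricts to the semisimple part of the restriction of $X$. Some of the $u_j$ restrict to coordinates on the submanifold. Thus diagonalizability passes to invariant submanifolds.
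\end{remark}

\subsection{The conservation law}

For the formal part of Theorem \ref{thm:main}, \eqref{eq:eigen} is enough. For rational first integrals we need the following statement, which is \cite[Theorem 1.1]{JRZ}.

\begin{theorem}\label{thm:conservation}
Let $\Lambda$ be the quotient of a formal tensor field by a non-zero formal function. If $\cL_X\Lambda=g\Lambda$ for a formal function $g$, then $\cL_{Z_k}\Lambda=g_k\Lambda$ for formal functions $g_k$. If $g=0$, then $\cL_{Z_k}\Lambda=0$.
\end{theorem}

\begin{proof}
Write $\Lambda=\Omega/f$ in lowest terms. From $X(f)\Omega=f(\cL_X\Omega-g\Omega)$ and unique factorization we get $X(f)=hf$ and $\cL_X\Omega=(g+h)\Omega$ for a formal function $h$. So $\cL_X$ preserves the $\CC[[u]]$-module generated by $f$, the one generated by $\Omega$, and, if $g=0$, the one generated by the pair $(f,\Omega)$. By \eqref{eq:poly}, $\cL_{Z_k}$ preserves each of them modulo every power of $\mathfrak m$, and hence exactly, by Krull's intersection theorem. Both assertions now follow from the quotient rule.
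\end{proof}

\subsection{Integrable systems}

An analytic vector field $X$ on $(\KK^n,O)$ is \emph{rationally integrable} if there are commuting meromorphic vector fields $X_1=X,X_2,\dots,X_p$ with meromorphic common first integrals $F_1,\dots,F_{n-p}$, such that
\[
X_1\wedge\dots\wedge X_p\not\equiv0,\qquad dF_1\wedge\dots\wedge dF_{n-p}\not\equiv0.
\]
It is \emph{analytically integrable} if all these objects are analytic. For \emph{Darboux integrability}, the first integrals may be products $\prod G_l^{c_l}$ with $G_l$ analytic and $c_l\in\CC$. When the $c_l$ are rational, taking powers gives rational integrability.

The next theorem is used without proof in \cite{JRZ}. We prove it so that the analytic part of Theorem \ref{thm:main} does not rest on a citation.

\begin{theorem}[Zung \cite{Z02,Z25}]\label{thm:Zung}
If $X$ is rationally integrable and $X(O)=0$, then $S$ is analytically diagonalizable.
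\end{theorem}

\begin{proof}
We work over $\CC$. It suffices to show that each $Z=Z_k$ converges. The torus action $\phi_\sigma$ is then analytic, and Bochner's average $\int D\phi_\sigma(O)^{-1}\circ\phi_\sigma\,d\sigma$ linearizes it, and with it $S$. Let $A$ be the linear part of $Z$ in analytic coordinates $x$.

\underline{Step 1: a Pfaffian system.} By Theorem \ref{thm:conservation}, $Z$ annihilates the $F_j$ and commutes with the $X_j$. The first fact gives $Z=\sum a_jX_j$, where the $a_j$ are quotients of formal functions. The second gives $0=[Z,Z]=\sum Z(a_j)X_j$. So $a=(a_1,\dots,a_p)$ satisfies $Z(a)=0$.

Let $K$ be the $n\times p$ matrix with columns $X_j$. Split the coordinates as $x=(x',x'')$ with $x'\in\CC^p$, and the rows of $K$ as $K',K''$ accordingly, so that $\det K'$ has the least order at $O$ among the maximal minors of $K$. (The order of a quotient is the difference of the orders.) Put $N=(K')^{-1}$ and $M=K''N$. By Cramer's rule, the entries of $M$ have order $\ge0$. We have $Z''=MZ'$ and $a=NZ'$. The system
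\begin{equation}\label{eq:Pfaff}
dx''=M\,dx',\qquad dy=N\,dx'\qquad(y\in\CC^p)
\end{equation}
is completely integrable, since its kernel is spanned by the commuting fields $X_j+\p_{y_j}$.

Let $\Delta$ be a common analytic denominator of $K$, $M$ and $N$. Let $\Delta_0$ be its lowest homogeneous part, of degree $\nu$. Consider the open set
\[
U=\{v\in\CC^n:\ \Delta_0(e^{\ii sA}v)\neq0\ \text{ for all } s\in[0,2\pi]\}.
\]
It is not empty. Indeed, if $\Delta_0(v)\ne0$, then $\Delta_0(e^{\zeta A}v)$ is a non-zero Laurent polynomial in $e^\zeta$. So it has no zeros on some line $\operatorname{Re}\zeta=r$, and $e^{rA}v\in U$.

\underline{Step 2: the series $Z(tv)$ converges for $v\in U$ and small $t$.} The substitution $x=t\xi$, $y=t^{-\nu}\eta$ turns \eqref{eq:Pfaff} into
\begin{equation}\label{eq:rescaled}
d\xi''=M(t\xi)\,d\xi',\qquad d\eta=t^{\nu+1}N(t\xi)\,d\xi'.
\end{equation}
The coefficients are holomorphic in $(t,\xi)$ for $t$ near $0$ and $\xi$ near the loop $e^{\ii sA}v$, because $t^{-\nu}\Delta(t\xi)$ has no zeros there. Since $Z(a)=0$, the formal flow of $\ii Z$ gives a formal integral curve of \eqref{eq:rescaled}:
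\[
\hat\xi(s,t)=t^{-1}\exp(\ii sZ)(tv)=e^{\ii sA}v+O(t),\qquad
\hat\eta(s,t)=\ii s\,t^\nu a(tv).
\]
These are power series in $t$ with coefficients smooth in $s$, and $\hat\xi(0,t)=\hat\xi(2\pi,t)=v$.

Let $c_\ell(s,t)$ be the truncation of $\hat\xi'$ modulo $t^{\ell+1}$. For each $t$ it is a loop in $\CC^p$ based at $v'$. Putting $\xi'=c_\ell$ in \eqref{eq:rescaled} gives an ordinary differential equation in $s$ for $(\xi'',\eta)$, which we solve with initial value $(v'',0)$. For $t=0$, the constant term of $(\hat\xi'',\hat\eta)$ is a solution on $[0,2\pi]$. So for small $t$ the solution exists on $[0,2\pi]$ and is holomorphic in $t$. By uniqueness, order by order in $t$, it agrees with $(\hat\xi'',\hat\eta)$ modulo $t^{\ell+1}$. The period $P_\ell(t)=\eta(2\pi,t)$ is therefore a holomorphic germ with
\[
P_\ell(t)\equiv2\pi\ii\,t^\nu a(tv)\pmod{t^{\ell+1}}.
\]
The loops $(1-\sigma)c_0+\sigma c_\ell$, $0\le\sigma\le1$, coincide at $t=0$, so they all lift in the same way for small $t$. By complete integrability, the endpoint of the lift does not depend on $\sigma$. Hence $P_\ell=P_0$ for every $\ell$, and $2\pi\ii\,t^\nu a(tv)$ is the Taylor series of $P_0$. Thus $Z(tv)=K(tv)a(tv)$ converges.

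\underline{Step 3: $Z$ converges.} Let $Z^{(j)}$ be the homogeneous part of $Z$ of degree $j$. By Step 2, $U$ is covered by the closed sets
\[
\{v:\ |Z^{(j)}(v)|\le C^j\text{ for all }j\geq1\},\qquad C=1,2,\dots
\]
By Baire's theorem, one of them contains a ball $|v-v_0|\le\delta$. Now $Z^{(j)}(x)$ is the coefficient of $\zeta^j$ in $Z^{(j)}(v_0+\zeta x)$. Cauchy's inequality gives $|Z^{(j)}(x)|\le C^j$ for $|x|\le\delta$, so $Z$ converges on $|x|<\delta/C$.
\end{proof}

\subsection{The path lemma}

Give the coordinates $x_j$ integer weights $w_j\ge0$, and put $E=\sum w_jx_j\p_{x_j}$. A tensor field $\cG$ is \emph{quasi-homogeneous of weight $\kappa$} if $\cL_E\cG=\kappa\cG$. Grouping monomials, we write each vector field as $Y=\sum Y_k$ with $[E,Y_k]=kY_k$.

\begin{lemma}\label{lem:path}
Work in the formal or the analytic category over $\KK$. Let $\cG$ be quasi-homogeneous, and let $S$ be a diagonalizable vector field with $\cL_S\cG=c\,\cG$ for a constant $c$. If $S_k=0$ for all $k<0$, then there is a diffeomorphism $\varphi$ fixing $O$ such that $\varphi^*\cG=\cG$ and $\varphi^*S=S_0$.
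\end{lemma}

\begin{proof}
Let $\bar E$ be the $0$-component of $E$ with respect to $S$, and let $W=E-\bar E$ be the non-resonant part of $E$. By Subsection \ref{sub:torus}, $W$ is analytic in the analytic case and real in the real case. It vanishes at $O$.

If $[S,Y]=\mu Y$, then $\cL_S\cL_Y\cG=(c+\mu)\cL_Y\cG$. So the $c$-component of the equation $\cL_E\cG=\kappa\cG$ reads $\cL_{\bar E}\cG=\kappa\cG$. Therefore
\begin{equation}\label{eq:W}
\cL_W\cG=0,\qquad[W,S]=[E,S]=\sum_{k>0}kS_k.
\end{equation}
As $W$ has no $0$-component, on each jet space it is the image of $[W,S]$ under a polynomial in $\cL_S$. Since $\cL_S$ does not lower weights, $W=\sum_{k>0}W_k$. Put
\[
S(t)=\sum_{k\ge0}t^kS_k,\qquad W(t)=\sum_{k>0}t^{k-1}W_k\qquad(0\le t\le1).
\]
Separating the weights in \eqref{eq:W} gives
\[
\cL_{W(t)}\cG=0,\qquad[W(t),S(t)]=\frac{d}{dt}S(t).
\]
The field $W(t)$ vanishes at $O$, and in the analytic case it converges on a fixed polydisc. So the flow $\varphi_t$ of $-W(t)$ exists for $0\le t\le1$, formally or near $O$. The last two equations say that $\varphi_t^*\cG$ and $\varphi_t^*S(t)$ do not depend on $t$. Take $\varphi=\varphi_1$.
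\end{proof}

From now on $X$ vanishes at $O$ and preserves $\cG$, so its semisimple part $S$ preserves $\cG$ by \eqref{eq:eigen}. The necessity in Theorem \ref{thm:main}(ii) is obvious. In view of Theorem \ref{thm:Zung}, it remains to construct the normalizations \emph{assuming that $S$ is diagonalizable}, and we do this in both categories at once. By Lemma \ref{lem:path}, it is enough to write $\cG$ in canonical form and to find weights such that
\begin{equation}\tag{$*$}
\text{$\cG$ is quasi-homogeneous, $S_k=0$ for $k<0$, and $S_0$ is linear.}
\end{equation}
When all weights are $1$, the last two conditions hold automatically.

\section{Systems preserving a singular volume form}\label{sec:volume}

Let $n\geq2$, and let $\cG$ be an $n$-form or an $n$-vector field on $(\KK^n,O)$ whose coefficient $f$ satisfies $f(O)=0$ and $df(O)\ne0$.

\begin{proof}[Proof of Theorem \ref{thm:main} in cases {\rm(a)} and {\rm(b)}]
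Take $f$ as the first coordinate. Then $\cG$ equals $x_1h\,dx_1\wedge\dots\wedge dx_n$ or $x_1h^{-1}\p_{x_1}\wedge\dots\wedge\p_{x_n}$, with $h(O)\neq0$. Replacing $x_2$ by $\int_0^{x_2}h\,dx_2$ gives the canonical expression. It is homogeneous, so $(*)$ holds with all weights equal to $1$.
\end{proof}

Over $\CC$ one can also make $S$ diagonal. The linear field $S$ preserves $\{x_1=0\}$, so $x_1$ extends to a basis of linear eigenfunctions, which we scale so that the change of coordinates has determinant $1$. Then $\cL_S\cG=0$ reads $2\lambda_1+\lambda_2+\dots+\lambda_n=0$ in case (a), and $\lambda_2+\dots+\lambda_n=0$ in case (b).

\begin{example}[Darboux integrability does not imply convergence]\label{ex:Darboux}
Let $\lambda>0$ be irrational, with $|P-\lambda Q|<Q^{-Q}$ for infinitely many pairs of positive integers $(P,Q)$. The analytic vector field
\[
X=x\p_x-\lambda y\p_y+\Bigl((\lambda-2)z+\frac{xy}{(1-x)(1-y)}\Bigr)\p_z
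\]
preserves the folded volume form $x\,dx\wedge dy\wedge dz$. It commutes with $x^{-2}y^{-1}\p_z$, and $x^\lambda y$ is a first integral of both fields. So $X$ is Darboux integrable in the sense of \cite[Definition 2.1]{JRZ}. The series
\[
\hat z=z-\sum_{j,k\ge1}\frac{x^jy^k}{(j+2)-\lambda(k+1)}
\]
satisfies $X(\hat z)=(\lambda-2)\hat z$. Thus $X=S$ is diagonal in the formal coordinates $(x,y,\hat z)$, and $\hat z$ is the $(\lambda-2)$-component of $z$. If $X$ had an analytic normalization, $\hat z$ would converge. But it has coefficients of modulus greater than $Q^Q$ in degree $P+Q-3=O(Q)$, for infinitely many $Q$.
\end{example}

\section{Systems preserving a singular symplectic structure}\label{sec:symplectic}

\subsection{Multi-folded symplectic forms}

As in \cite{JRZ}, these are by definition the forms $\omega$ which admit the expression (c). By Martinet \cite{Martinet}, the case $m=1$ contains every closed 2-form such that $\omega^n$ is a folded volume form and the pull-back of $\omega$ to the singular hypersurface has rank $2n-2$.

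\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(c)}]
Give the $x_i$ weight $2$ and the $y_j$ weight $3$, so that $\omega$ has weight $6$. Every vector field of weight $0$ is linear. The only monomial fields of negative weight which vanish at $O$ are the $x_i\p_{y_j}$. They do not occur in $S$, since the linear part of $S$ preserves $\ker\omega(O)=\operatorname{Span}(\p_{x_i})$. So $(*)$ holds.
\end{proof}

\subsection{Log-symplectic forms}

The log-symplectic forms of \cite{JRZ} are the closed forms
\[
\omega=\sum_{i=1}^k\frac{dx_i}{x_i}\wedge\beta_i+\beta
\]
on $(\KK^{2n},O)$, where $x_1,\dots,x_k$ are part of a coordinate system, the forms $\beta_i$ and $\beta$ have no poles, and $x_1\cdots x_k\,\omega^n$ is a volume form.

\begin{lemma}\label{lem:log}
Such a form admits the expression {\rm(d)}.
\end{lemma}

\begin{proof}
We shorten the Moser argument of \cite[Theorem 4.4]{JRZ}. Since $d\omega=0$, the form $dx_i\wedge d\beta_i$ is divisible by $x_i$. So the pull-back of $\beta_i$ to $\{x_i=0\}$ is closed, and $\beta_i\equiv dy_i$ modulo $x_i$ and $dx_i$, for a function $y_i$ vanishing at $O$. Hence $\omega=\sum x_i^{-1}dx_i\wedge dy_i+\mu$, with $\mu$ closed and without poles. The volume condition says that the $dx_i,dy_i$ are independent at $O$ and that $\mu(O)$ is non-degenerate on their common kernel $L$. Complete the $x_i,y_i$ by coordinates $z_j$ such that $\mu(O)|_L=\sum dz_j\wedge dz_{j+n-k}$.

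Now $\omega=\omega_0+d\xi$, where $\omega_0$ is the expression (d), $\xi(O)=0$ and $d\xi(O)|_L=0$. The inverse of $\omega_0$ is
\[
\Pi=\sum x_i\,\p_{x_i}\wedge\p_{y_i}+\sum\p_{z_j}\wedge\p_{z_{j+n-k}},
\]
and the image of $\Pi(O)$ is $L$. So the endomorphism $B=\Pi\circ d\xi$ satisfies $B(O)^2=0$. Therefore $\omega_t=\omega_0+t\,d\xi$ has the inverse $(1+tB)^{-1}\Pi$, which has no poles. The equation $\iota_{Y_t}\omega_t=-\xi$ thus defines a field $Y_t$ without poles and vanishing at $O$. Its time-one flow pulls $\omega$ back to $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(d)}]
By Lemma \ref{lem:log} we may take $\cG=\Pi$. Give the $x_i,y_i$ weight $2$ and the $z_j$ weight $1$, so that $\Pi$ has weight $-2$. The linear part of $S$ preserves $L$, so $S$ has no terms $z_j\p_{x_i}$ or $z_j\p_{y_i}$. Hence $S_k=0$ for $k<0$.

Let $h$ be one of the $x_i,y_i$. For reasons of weight, $S_0(z_j)$ is linear in $z$, and $S_0(h)$ is the sum of a linear function of $(x,y)$ and a quadratic function of $z$. The field $S_0$ preserves $\Pi$. Applying it to the Poisson bracket $\{h,z_j\}=0$ gives $\{S_0(h),z_j\}=0$ for all $j$. So the quadratic function vanishes, and $(*)$ holds.
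\end{proof}

\section{Systems preserving a singular contact form}\label{sec:contact}

Let $\alpha$ be a 1-form on $(\KK^{2n+1},O)$ such that $(d\alpha)^n(O)\ne0$ and $\alpha\wedge(d\alpha)^n$ is a folded volume form, with singular hypersurface $\Sigma$. We start from the same models as \cite{JRZ}; they concern $\alpha$ alone. If $\alpha(O)\ne0$ and $\ker d\alpha$ is transverse to $\Sigma$, Martinet \cite{Martinet} gives coordinates in which
\begin{equation}\label{eq:Martinet}
\alpha=\pm\theta\,d\theta+(1+x_1)\,dx_{n+1}+\sum_{j=2}^nx_j\,dx_{n+j}.
\end{equation}
If $O$ is a non-degenerate zero of $\alpha$, then \cite[Theorem 1.2]{JMZ} gives the expression (f) when $\ker d\alpha$ is transverse to $\Sigma$, and the expression (g) with $m=3$ when it has a generic tangency with $\Sigma$.

In all these models $\alpha=dF+\gamma$, where $F=\pm\theta^2/2$ or $F=\theta^m-f(x)\theta$, and $\gamma$ is a 1-form in $x$ such that $\omega=d\gamma$ is symplectic. Like \cite{JRZ}, we first eliminate $\theta$.

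\begin{lemma}\label{lem:reduce}
If $\cL_X\alpha=0$, then $X$ is a vector field in the variables $x$ alone, $X(F)=0$ and $\cL_X\gamma=0$. In case {\rm(g)}, also $X(f)=0$.
\end{lemma}

\begin{proof}
Since $X$ preserves $\ker d\alpha=\operatorname{Span}(\p_\theta)$, we have $X=a\p_\theta+Y$, where $Y$ is a field in $x$ alone. Then $d(X(F))=-\cL_Y\gamma$, so $X(F)$ is a function $b(x)$. If $F=\pm\theta^2/2$, this reads $\pm\theta a=b(x)$, whence $a=b=0$. Otherwise take $f$ as the coordinate $x_1$, so that
\[
(m\theta^{m-1}-x_1)\,a=b(x)+\theta\,Y(f)(x).
\]
Substitute $x_1=m\theta^{m-1}$. The exponents of $\theta$ in the two terms on the right become congruent to $0$ and to $1$ modulo $m-1\geq2$, respectively. So $b=Y(f)=0$, and then $a=0$.
\end{proof}

By Lemma \ref{lem:reduce} and Remark \ref{rem:restrict}, it remains to normalize $(X,\gamma)$ on $(\KK^{2n},O)$. The fields $X$ and $S$ preserve $\gamma$, so they commute with the field $V$ given by $\iota_V\omega=\gamma$.

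\subsection{The non-vanishing case}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(e)}]
The substitution
\begin{equation}\label{eq:subst}
x_1=r,\quad x_j=(1+r)p_j,\quad x_{n+j}=q_j\quad(j\ge2),\quad x_{n+1}=z-\tfrac12\textstyle\sum p_jq_j
\end{equation}
turns \eqref{eq:Martinet} into the expression (e). Thus
\[
\gamma=(1+r)(dz+\eta),\qquad\eta=\tfrac12\textstyle\sum(p_j\,dq_j-q_j\,dp_j),\qquad V=(1+r)\p_r.
\]
Give $r$ weight $0$, the $p_j,q_j$ weight $1$, and $z$ weight $2$. Then $\gamma$ has weight $2$.

Since $[S,V]=0$, the functions $S(p_j)$, $S(q_j)$, $S(z)$ and $S(r)/(1+r)$ do not depend on $r$. They vanish at $O$. Moreover $S(z)$ has no linear terms, since the linear part of $S$ preserves $\gamma(O)=dz$. Hence $S_k=0$ for $k<0$, and $S_0=A+Q(p,q)\p_z$, where $A$ is a linear field in $(p,q)$ and $Q$ is quadratic. The equation $\cL_{S_0}\gamma=0$ reads $dQ+\cL_A\eta=0$. Contract it with the Euler field of the $(p,q)$-space, which commutes with $A$ and lies in the kernel of $\eta$. We get $2Q=0$, so $(*)$ holds.

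Over $\CC$, a linear symplectic change of $(p,q)$ then brings $S=A$ to the form $\sum\lambda_j(p_j\p_{p_j}-q_j\p_{q_j})$ and preserves $\eta$. The functions \eqref{eq:subst} are now eigenfunctions of $S$. So they normalize $X$ and give $\alpha$ the expression \eqref{eq:Martinet}.
\end{proof}

\begin{remark}\label{rem:real}
The last step can fail over $\RR$. Let $n=2$. A real linear field preserving \eqref{eq:Martinet} preserves $dx_3$ and $x_1dx_3+x_2dx_4$ separately. So it is the cotangent lift of a linear field on the $(x_3,x_4)$-plane which annihilates $x_3$, and its eigenvalues are real. But the rotation $p_2\p_{q_2}-q_2\p_{p_2}$ preserves (e) and has $\pm\ii$ among its eigenvalues.
\end{remark}

\subsection{The transversal and tangential cases}

\begin{proof}[Proof of Theorem \ref{thm:main} in cases {\rm(f)} and {\rm(g)}]
Any change of the variables $x$ which fixes $O$ and preserves $\omega$ keeps $\alpha$ in the form (f) or (g). So Lemma \ref{lem:path}, applied to $S$ and $\omega$ with all weights $1$, gives a simultaneous normalization.

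For a complete one, suppose that the semisimple part $T$ of $V$ is diagonalizable too, which is automatic in the formal category. We have $\cL_T\omega=\omega$ by \eqref{eq:eigen}, and $[S,T]=0$ by \eqref{eq:poly}. Take coordinates diagonalizing $T$. Their components with respect to $S$ are joint eigenfunctions of $S$ and $T$ whose differentials span the cotangent space at $O$. So $2n$ of them form coordinates in which both fields are diagonal.

For all real $\varepsilon$ outside a countable set, the eigenvalue of $S+\varepsilon T$ on a monomial determines those of $S$ and $T$. Fix such an $\varepsilon$. Then $S$ and $T$ act on jets of functions as polynomials in $S+\varepsilon T$. Hence they are linear in any coordinates in which $S+\varepsilon T$ is linear. It remains to apply Lemma \ref{lem:path} to $S+\varepsilon T$ and $\omega$, with $c=\varepsilon$ and all weights $1$.
\end{proof}

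A complete normalization gives the explicit formulas of \cite[Theorems 5.7 and 5.8]{JRZ}. Indeed, $\iota_{V-T}\omega$ is closed and vanishes at $O$, so
\[
\gamma=\iota_T\omega+dQ+dR,
\]
with $Q$ quadratic and $R$ of order at least $3$. The linear fields $S$ and $T$ commute with $V-T$. Therefore $S(Q)=S(R)=0$, $T(Q)=Q$ and $T(R)=R$. Linear symplectic changes preserve all these properties. Over $\CC$, we choose one which puts the Hamiltonian matrix $DV(O)-\frac12\mathrm{Id}$ in its canonical form \cite{Williamson}. Then
\[
\iota_T\omega=\sum_{j=1}^n\bigl(\mu_jx_j\,dx_{n+j}+(\mu_j-1)x_{n+j}\,dx_j\bigr),
\]
where $\mu_j$ and $1-\mu_j$ are the eigenvalues of $V$, and $Q$ is a sum of standard nilpotent blocks.

\begin{example}[The hypothesis on $V$ cannot be dropped]\label{ex:Liouville}
Let $Y=\sum_{j=1}^3Y_j(q)\p_{q_j}$ be twice the field of Example \ref{ex:Darboux}. On $\KK^9$ put $\alpha=\theta\,d\theta+\gamma$, where
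\[
\gamma=\sum p_j\,dq_j-d\Bigl(\sum p_jY_j(q)\Bigr)+\tfrac12(u\,dv-v\,du).
\]
The origin is a non-degenerate zero of $\alpha$, since no eigenvalue of $Y$ equals $0$ or $1$. The field $X=u\p_u-v\p_v$ preserves $\alpha$. It is analytically integrable, with first integrals $\theta$, $p_j$, $q_j$ and $uv$. The form $\gamma$ is the pull-back of $\alpha$ to $\Sigma=\{\theta=0\}$, so $V$ is determined by $\alpha$. Now $V$ is tangent to $\{p=0,\ u=v=0\}$ and restricts there to $Y$. By Remark \ref{rem:restrict} and Example \ref{ex:Darboux}, $V$ has no analytic normalization. Hence no analytic simultaneous normalization of $(X,\alpha)$ is complete.
\end{example}

\end{document}
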